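# Parallel Analysis for Non-Stationary Random Fields, with a Sharp Bai–Yin Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel analysis selects the factors of a data matrix by comparing its singular values with those of a randomized copy. Its guarantees rest on invariance properties that correlated noise does not have, and Dobriban (2020) asked what should be done in that case. This paper answers the question for a noise matrix that is a non-stationary, non-Gaussian random field with unknown dependence along both axes. We multiply the residuals entrywise by a slowly varying Gaussian field and prove that this recovers the noise level from one observed matrix, whatever the strength of the factors. The proof rests on a Bai–Yin law for random fields. It needs only uniformly integrable fourth powers and physical dependence coefficients of order $|u|^{-\alpha}$ with $\alpha>3/2$, which allows long memory. For stationary fields the norm converges almost surely to an explicit constant. The exponent $3/2$ is exact: at $\alpha=3/2$ the law fails, and no consistent selection rule exists.

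## 1 Introduction

Suppose that we observe an $n\times m$ matrix
$$Y=L+\varepsilon ,$$
where $L$ has small rank and $\varepsilon$ is noise. Put $N=\max(n,m)$. A singular value of $Y$ is evidence of a factor when it exceeds the operator norm $\|\varepsilon\|$, so selecting factors amounts to estimating $\|\varepsilon\|$. Parallel analysis does this by permuting the entries of $Y$ or by flipping their signs independently. In panels, images and gridded climate records, neighbouring errors are correlated, and such randomization changes the quantity to be estimated.

**Example 1.** Let $n=m=N$ be even and $L=0$. Let the odd rows of $\varepsilon$ have i.i.d. standard normal entries, and let each even row repeat the row above it. Then $\|\varepsilon\|/\sqrt N\to1+\sqrt2$. After independent sign flips the entries are uncorrelated, and Theorem 2 below shows that the normalized norm tends to $2$. By the Marchenko–Pastur law, the number of spurious factors above this threshold is of order $N$.

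The aim of this paper is to estimate $\|\varepsilon\|$ when the covariances of the noise are unknown, need not be separable, and may change abruptly from site to site. Our starting point is the work of Zhang and Zhou (2024) on confidence regions for the mean of a random field. They approximate a non-stationary field by conditional expectations on square neighbourhoods, and they reproduce its covariances with a Gaussian multiplier field of product form. Their results concern local linear statistics. We show that the same two devices control the spectrum of the whole matrix.

On the theoretical side, we determine how much dependence the operator norm tolerates. Dependence of range $\ell$ costs a factor $\sqrt\ell$, although a neighbourhood of that range has about $\ell^2$ sites. Summing over dyadic ranges gives the threshold $\alpha>3/2$, whereas summability of the dependence coefficients would require $\alpha>2$. To locate the spectrum we cut the array into independent cells. Rectangular cells are of no use here, because the gaps between them contain whole rows and so have norm of order $\sqrt N$. We therefore cut along the two diagonal directions.

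On the methodological side, we obtain a consistent form of parallel analysis for this class of noise. It requires only that the singular vectors of $L$ be delocalized, at any rate. We show that this requirement cannot be removed, and that no rule based on the singular values of $Y$ alone can achieve the same.

### 1.1 Literature Review

Parallel analysis goes back to Horn (1965) and Buja and Eyuboglu (1992). Dobriban (2020) analysed the permutation version and raised the problem of correlated noise in his Section 7. Dobriban and Owen (2019) used deflation to keep strong factors from hiding weak ones, and we borrow that idea. Hong, Sheng and Dobriban (2020) proved consistency of sign flipping for independent heteroscedastic noise. They also describe a modification for blockwise dependence. Onatski (2010) and Donoho, Gavish and Romanov (2023) allow certain correlated noises and read the threshold from the observed singular values. Multipliers with slowly decaying correlation originate in the dependent wild bootstrap of Shao (2010).

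For i.i.d. entries, the limit of the norm and the role of the fourth moment are due to Bai and Yin (1988), Yin, Bai and Krishnaiah (1988), and Bai, Silverstein and Yin (1988). For functions of an i.i.d. field, Banna, Merlevède and Peligrad (2015) found the limiting spectral distribution, which does not determine the norm. Erdős, Krüger and Schröder (2019) and Alt, Erdős, Krüger and Schröder (2020) obtain much finer local results for correlated entries, and Reker (2021) bounds the norm up to a factor $N^{o(1)}$. These three papers assume moments of all orders and polynomial decay of correlations of order at least two. Paulin (2012) gives tail bounds for the norm when the entries are bounded and locally dependent.

The closest probabilistic work is the preprint of Banna, Dabo and Merlevède (2026) on spectral universality for non-linearly correlated entries. We have seen only part of it and do not compare hypotheses line by line. We claim no priority for universality under fast decay. Our claims concern the exact dependence threshold under four moments, the almost sure limit, and the bootstrap. For sums of independent matrices we rely on Brailovskaya and van Handel (2024) and Bandeira, Cipolloni, Schröder and van Handel (2026).

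Section 2 describes the procedure. Section 3 defines the noise model and states the results on its spectrum. Section 4 establishes consistency, and Section 5 shows that the conditions are sharp. All proofs are in the appendices.

## 2 Methodology

Sites are written $a=(i,j)$, and $|a|=\max(|i|,|j|)$. We identify a field on $\{1,\dots,n\}\times\{1,\dots,m\}$ with a matrix. The singular values of a matrix are $s_1\ge s_2\ge\cdots$, its Frobenius norm is $\|\cdot\|_F$, and $\circ$ is the entrywise product. The Euclidean norm of a vector is $|\cdot|_2$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. Limits are taken as $N\to\infty$.

### 2.1 Residuals

For a level $t>0$, let $\widehat\varepsilon$ be the matrix obtained from $Y$ by deleting from its singular value decomposition every term whose singular value exceeds $t$. The level will be much larger than $\sqrt N$, so only very strong factors are deleted. The multipliers will remove the others.

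### 2.2 The multiplier bootstrap for the noise level

For an integer bandwidth $B\ge1$ and i.i.d. standard normal variables $z^*_{pq}$, independent of everything else, put
$$W_{ij}=\frac1B\sum_{p=0}^{B-1}\sum_{q=0}^{B-1}z^*_{i+p,\,j+q}.\tag{1}$$
Then
$$\mathbf E\,W_{ij}W_{i'j'}=\Big(1-\frac{|i-i'|}B\Big)_+\Big(1-\frac{|j-j'|}B\Big)_+ .$$
In matrix form, $W=Q_nZ^*Q_m^\top$, where $Q_n$ is $n\times(n+B-1)$ with entries $B^{-1/2}\mathbf 1\{0\le p-i<B\}$. This is the multiplier of Zhang and Zhou (2024), with a banded square root of the Bartlett kernel.

**Algorithm 1 (Dependent parallel analysis).**

**Input:** the matrix $Y$, the level $t$, the bandwidth $B$ and a margin $\eta>0$.

1. Compute the residual matrix $\widehat\varepsilon$.
2. Draw $W$ as in (1) and compute $\widehat\lambda=\|\widehat\varepsilon\circ W\|$.
3. Return $\widehat k=\#\{k:s_k(Y)>\widehat\lambda+\eta\sqrt N\}$.

**Remark 1.** The multipliers are almost constant over the distances at which the noise is appreciably correlated, so they leave its covariances almost intact. They vary many times across the support of a delocalized factor, and this destroys the factor. No individual covariance is ever estimated.

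## 3 The Non-stationary Random Field Model

Call a field *$\ell$-dependent* if its restrictions to any two sets of sites at distance at least $\ell$ are independent. The law of the noise may depend on $N$.

**Definition 1 (Admissible noise).** A sequence of centered fields $\varepsilon$ is *admissible* if the following hold, with numbers $\theta_r$ that do not depend on $N$.

(i) $\tau(T):=\sup_N\max_a\|\varepsilon_a\mathbf 1\{|\varepsilon_a|>T\}\|_4\to0$ as $T\to\infty$.

(ii) There are centered fields $\varepsilon^{[0]}=0,\varepsilon^{[1]},\varepsilon^{[2]},\dots$ such that the pair $(\varepsilon^{[r-1]},\varepsilon^{[r]})$ is $2^r$-dependent for $r\ge1$, and $\max_a\|\varepsilon_a-\varepsilon_a^{[r]}\|_4\le\theta_r$ for $r\geq0$.

(iii) $\Theta_0<\infty$, where $\Theta_r=\sum_{s\ge r}2^{s/2}\theta_s$.

**Example 2 (Physical dependence).** Let each $\varepsilon_a$ be a centered function of independent innovations $(e_u)_{u\in\mathbf Z^2}$. The function may depend on $a$ and $N$. Following Wu (2005) and El Machkouri, Volný and Wu (2013), let $\delta(u)$ be the largest $L^4$ norm, over $a$ and $N$, of the change in $\varepsilon_a$ when $e_{a+u}$ is replaced by an independent copy. For $r\ge1$ take
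$$\varepsilon_a^{[r]}=\mathbf E\big(\varepsilon_a\mid e_u:\ |u-a|<2^{r-1}\big).\tag{2}$$
Reveal the remaining innovations one at a time. Burkholder's inequality gives
$$\|\varepsilon_a-\varepsilon_a^{[r]}\|_4^2\le C\sum_{|u|\ge2^{r-1}}\delta(u)^2 .$$
If $\delta(u)\le C(1+|u|)^{-\alpha}$ with $\alpha>3/2$, we may take $\theta_r=C2^{r(1-\alpha)}$, and (iii) holds. In particular, the $(M,\alpha)$-short range dependent fields of Zhang and Zhou (2024) are admissible for $M>4$ and $\alpha>3/2$.

A linear field with coefficients $(1+|u|)^{-\alpha}$, $3/2<\alpha<2$, has covariances of order $|h|^{2-2\alpha}$ at lag $h$. These are not summable, so admissible fields can have long memory.

Our first result gives the order of the norm. Write $\nu(X)=(\mathbf E\|X\|^2)^{1/2}$.

**Theorem 1.** *Assume (ii) and (iii). Let $W\equiv1$, or let $W$ be given by (1) with $B\log(eN)\le N$. There is an absolute constant $C$ such that, for all $r\ge0$,*
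$$\nu\big((\varepsilon-\varepsilon^{[r]})\circ W\big)\le C\,\Theta_r\sqrt N .$$
*In particular, $\nu(\varepsilon)\le C\Theta_0\sqrt N$.*

To treat rectangular and symmetric matrices together, let $\Phi$ be a linear map from $n\times m$ matrices to real symmetric $d\times d$ matrices, $2\le d\le2N$, such that
$$\|\Phi(X)\|\le2\|X\|,\qquad\|\Phi(X)\|_F\le2\|X\|_F .$$
One example is $X+X^\top$ when $n=m$. Another is the dilation $\left(\begin{smallmatrix}0&X\\X^\top&0\end{smallmatrix}\right)$, whose nonzero eigenvalues are the nonzero numbers $\pm s_k(X)$. Let $A$ be any deterministic symmetric $d\times d$ matrix. Both $A$ and $\Phi$ may depend on $N$.

A centered random matrix with square integrable entries can be written as $X=\sum_kX_kg_k$, with deterministic $X_k$ and finitely many orthonormal random variables $g_k$. Let $(\mathsf s_k)$ be a free semicircular family, and define
$$\mathcal S(X)=\operatorname{sp}\Big(A\otimes1+\sum_k\Phi(X_k)\otimes\mathsf s_k\Big),$$
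where $\operatorname{sp}$ denotes the spectrum. This is a deterministic compact set. It depends on $X$ only through the covariance matrix $\operatorname{Cov}X$ of its entries. We write $d_H$ for the Hausdorff distance.

**Theorem 2 (Location of the spectrum).** *Let $\varepsilon$ be admissible.*

*(a) We have $d_H\big(\operatorname{sp}(A+\Phi(\varepsilon)),\mathcal S(\varepsilon)\big)=o_P(\sqrt N)$.*

*(b) If $W$ is given by (1), $B\to\infty$ and $B\le\sqrt N/(\log N)^3$, then*
$$d_H\big(\operatorname{sp}(A+\Phi(\varepsilon\circ W)),\mathcal S(\varepsilon)\big)=o_P(\sqrt N).$$

**Remark 2.** The Gaussian field with the covariances of $\varepsilon$ is also admissible, as one sees by taking a jointly Gaussian version of $\varepsilon$ and all the $\varepsilon^{[r]}$. Part (a) is therefore a Gaussian approximation theorem for the spectrum.

In the stationary case the limit can be computed. Write $\mathrm e(x)=\exp(2\pi\mathrm ix)$ for $x\in\mathbf T=\mathbf R/\mathbf Z$.

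**Theorem 3 (Bai–Yin law for stationary fields).** *Let $\varepsilon_a=g((e_{a+u})_{u\in\mathbf Z^2})$ be centered, with i.i.d. innovations and a fixed function $g$. Assume $\mathbf E\varepsilon_0^4<\infty$ and*
$$\sum_r2^{r/2}\|\varepsilon_0-\varepsilon_0^{[r]}\|_4<\infty$$
*for the approximations (2). Let $m\to\infty$ and $n=n(m)$, with $n/m\to c\in(0,\infty)$.*

*Then the convergence in Theorem 2(a) holds almost surely. The field has a spectral density $f$, with $\mathbf E\,\varepsilon_{0,0}\varepsilon_{h,k}=\iint\mathrm e(hx-ky)f(x,y)\,dx\,dy$, and almost surely $\|\varepsilon\|/\sqrt m$ converges to*
$$\lambda(f,c)=\inf_{u,v}\max\Big\{\sup_x\Big[\frac1{u(x)}+\int f(x,y)v(y)\,dy\Big],\ \sup_y\Big[\frac1{v(y)}+c\int f(x,y)u(x)\,dx\Big]\Big\}.$$
*The infimum is over positive continuous functions $u,v$ on $\mathbf T$.*

For uncorrelated entries of unit variance, $f=1$ and $\lambda(f,c)=1+\sqrt c$. The classical limit thus persists for nonlinear white noise, such as stochastic volatility fields, under the stated condition.

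## 4 Theory of Estimation and Bootstrap

Let $L=U\Sigma V^\top$ be a reduced singular value decomposition. Let $\mu$ be the largest Euclidean norm of a row of $U$ or $V$, with $\mu=0$ if $L=0$.

**Assumptions.**

1. The noise $\varepsilon$ is admissible.
2. The matrix $L$ is deterministic, and its rank $k_0$ does not depend on $N$.
3. $B\to\infty$ and $B\le\sqrt N/(\log N)^3$.
4. $t/\sqrt{NB}\to\infty$ and $\mu t\sqrt{B/N}\to0$.

There is no condition on the singular values of $L$. As in Hong, Sheng and Dobriban (2020), we call the factors *perceptible*, with margin $\eta$, if $P(s_{k_0}(Y)>\|\varepsilon\|+2\eta\sqrt N)\to1$.

**Theorem 4.** *Under Assumptions 1 to 4,*
$$\widehat\lambda-\|\varepsilon\|=o_P(\sqrt N).$$
*For every fixed $\eta>0$, with probability tending to one,*
$$\#\{k:s_k(Y)>\|\varepsilon\|+2\eta\sqrt N\}\le\widehat k\le k_0 .$$
*In particular, $P(\widehat k=k_0)\to1$ if $k_0=0$ or the factors are perceptible with margin $\eta$.*

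**Remark 3.** If $\mu=O(N^{-1/2})$, then $t=N^{3/4}$ works with every $B$ in Assumption 3. More generally, let $\bar\mu\to0$ be any known upper bound for $\mu$. Then Assumption 4 holds for $t=\sqrt{N/\bar\mu}$ whenever $B\bar\mu\to0$.

The theorem is a first-order asymptotic statement. We do not address fluctuations of $\widehat\lambda$ or a data-driven choice of $t$ and $B$, and we report no simulations.

## 5 Sharpness of the Conditions

Here $n=m=N$. A selection rule, possibly randomized, is *consistent* on a class of models if it returns $k_0$ with probability tending to one whenever $k_0=0$ or the factors are perceptible with margin $1$.

**Theorem 5.**

*(a) Let $\theta_r\downarrow0$ and $\sum_r2^{r/2}\theta_r=\infty$. There is a stationary Gaussian field satisfying (i) and (ii) with these $\theta_r$ such that $\|\varepsilon\|/\sqrt N\to\infty$ in probability.*

*(b) Theorem 2(a) fails for some fields with bounded moments of every order and $\delta(u)\le C(1+|u|)^{-3/2}$. No rule is consistent on the class of such noises, even if $\mu\le N^{-1/2}$.*

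*(c) For any fixed $\mu_0>0$, no rule is consistent on the class with admissible noise and $\mu\le\mu_0$.*

*(d) No rule that uses only the singular values of $Y$ is consistent on the class with admissible noise and $\mu\le N^{-1/2}$.*

*(e) Theorem 2(a) fails, even for independent entries, if (i) is weakened to boundedness of the fourth moments.*

## Appendix A. Preliminaries

The letter $C$ denotes an absolute constant. We use the following known results.

**(P1)** If $X$ has independent centered entries, then
$$\nu(X)^2\le C\Big\{\max_i\sum_j\mathbf EX_{ij}^2+\max_j\sum_i\mathbf EX_{ij}^2+\Big(\sum_{i,j}\mathbf EX_{ij}^4\Big)^{1/2}\Big\}.$$
Latała (2005) proved this with $(\mathbf E\|X\|)^2$ on the left. The stated form follows from the Hoffmann-Jørgensen inequality $\nu(X)\le C(\mathbf E\|X\|+\|\max_a|X_a|\|_2)$; see Ledoux and Talagrand (1991, Theorem 6.20).

**(P2)** If $Z$ has i.i.d. standard normal entries, Chevet's inequality gives
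$$\mathbf E\|SZS'\|\le\|S\|\,\|S'\|_F+\|S\|_F\|S'\|$$
for deterministic $S,S'$. A centered Gaussian $n\times m$ matrix $G$ satisfies $\nu(G)\le C(N\|\operatorname{Cov}G\|)^{1/2}$. To see this, add an independent Gaussian matrix that makes the entries i.i.d., and use Jensen's inequality.

If $G_1,\dots,G_k$ are centered Gaussian vectors whose covariance matrices have norm at most $\beta$, then Gaussian concentration gives
$$\mathbf E\max_i|G_i|_2^2\le C\big(\max_i\mathbf E|G_i|_2^2+\beta\log(ek)\big).$$

**(P3)** For symmetric matrices $A_k$, we have $\|\sum_kA_k\otimes\mathsf s_k\|\le2\|\sum_kA_k^2\|^{1/2}$. Moreover, Lehner's (1999) formula states that
$$\max\operatorname{sp}\Big(\sum_kA_k\otimes\mathsf s_k\Big)=\inf_{Z\succ0}\lambda_{\max}\Big(Z^{-1}+\sum_kA_kZA_k\Big),$$
where $Z$ ranges over positive definite Hermitian matrices. See Bandeira, Boedihardjo and van Handel (2023) for both facts.

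**(P4)** Let $X$ be a finite sum of independent centered matrices $X_c$ with $\|\Phi(X_c)\|\le R$. Put $\sigma^2=\|\mathbf E\,\Phi(X)^2\|$ and $v^2=\|\operatorname{Cov}\Phi(X)\|$. For every $x\ge0$, with probability at least $1-(d+1)e^{-x}$,
$$d_H\big(\operatorname{sp}(A+\Phi(X)),\mathcal S(X)\big)\le C\big\{(v\sigma)^{1/2}(\log d)^{3/4}+vx^{1/2}+R^{1/3}\sigma^{2/3}x^{2/3}+Rx\big\}.$$
This combines Theorem 2.6 of Brailovskaya and van Handel (2024) with Theorem 2.2 of Bandeira, Cipolloni, Schröder and van Handel (2026), using $\sigma_*\le v$ in their notation.

Our assumptions on $\Phi$ give $v\le2\|\operatorname{Cov}X\|^{1/2}$. Since $\sigma$ depends only on $\operatorname{Cov}X$, (P2) gives $\sigma\le C(N\|\operatorname{Cov}X\|)^{1/2}$.

**(P5)** Consider independent variables in a separable Banach space whose partial sums are almost surely bounded. If the supremum of the norms of the summands is square integrable, so is the supremum of the norms of the partial sums (Ledoux and Talagrand, 1991, Theorem 6.11).

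We also use Talagrand's concentration inequality. A convex 1-Lipschitz function of independent variables bounded by $T$ exceeds its mean by $x$ with probability at most $Ce^{-x^2/(CT^2)}$.

**Lemma A.1.** *For centered random matrices $X$ and $X'$ on a common probability space,*
$$d_H(\mathcal S(X),\mathcal S(X'))\le C\min\big\{\nu(X-X'),\ (N\|\operatorname{Cov}X-\operatorname{Cov}X'\|)^{1/2}\big\}.$$

*Proof.* Expand $X$ and $X'$ in a common orthonormal system. The Hausdorff distance between the spectra of two self-adjoint operators is at most the norm of their difference. By (P3), that norm is at most $2\|\mathbf E\,\Phi(X-X')^2\|^{1/2}\le4\nu(X-X')$.

For the second bound, replace the two matrices by $(\operatorname{Cov}X)^{1/2}z$ and $(\operatorname{Cov}X')^{1/2}z$, with one standard normal vector $z$. This does not change the sets $\mathcal S$. Now apply the first bound, (P2), and the inequality $\|\Gamma^{1/2}-\Gamma'^{1/2}\|^2\le\|\Gamma-\Gamma'\|$ for positive semidefinite matrices. ∎

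## Appendix B. Proofs of the theorems in Section 3

For a set $D$ of sites, $X_D$ denotes $X$ with its entries outside $D$ replaced by zero. When $W\equiv1$ we set $B=1$ in all bounds.

**Lemma B.1.** *Let $\xi$ be centered and $\ell$-dependent, with $\max_a\|\xi_a\|_4\le s$. Let $W$ be as in Theorem 1 and independent of $\xi$.*

*(a) We have $\nu(\xi\circ W)\le Cs\sqrt{\ell N}$.*

*(b) If $D$ has at most $\rho N$ sites in each row and each column, where $\rho\le1$, then*
$$\nu((\xi\circ W)_D)\le C\ell s\big(\rho^{1/4}\sqrt N+\sqrt{B\log(eN)}\big).$$

*Proof.* Group the rows and the columns by their residues modulo $\ell$. Any matrix $X$ is then partitioned into at most $\ell^2$ submatrices $X^{pq}$, and
$$\|X\|^2\le\sum_{p,q}\|X^{pq}\|^2.\tag{3}$$
The entries of each $\xi^{pq}$ are mutually independent. Apply (P1) conditionally on $W$ to get
$$\nu\big((\xi\circ W)_D^{pq}\big)^2\le Cs^2\,\mathbf E\Big\{\max_i\sum_jW_{ij}^2+\max_j\sum_iW_{ij}^2+\Big(\sum_{i,j}W_{ij}^4\Big)^{1/2}\Big\},\tag{4}$$
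where all indices run over the sites of $D$ in the class $(p,q)$.

For $W$ as in (1), each row or column of $W^{pq}$ is a Gaussian vector. Its covariance matrix has norm at most $\sum_{h\in\mathbf Z}(1-|h|\ell/B)_+\le1+B/\ell$. We bound the maxima in (4) by (P2). For $W\equiv1$ the resulting bounds are immediate.

For (a), let $D$ contain all sites, and suppose first that $\ell\le N$. Each class has at most $k=\lceil N/\ell\rceil\le2N/\ell$ rows and columns. The expectation in (4) is at most
$$C\{k+(1+B/\ell)\log(ek)\}\le CN/\ell,$$
because $B\log(eN)\le N$. Summing over the $\ell^2$ classes proves (a). If $\ell>N$, the Frobenius norm gives $\nu(\xi\circ W)\le sN\le s\sqrt{\ell N}$.

For (b), the set $D$ has at most $\rho N^2$ sites. The expectation in (4) is therefore at most $C\{\rho N+B\log(eN)+\rho^{1/2}N\}$. Sum over the classes again. ∎

**Proof of Theorem 1.** The field $\Delta_s=\varepsilon^{[s]}-\varepsilon^{[s-1]}$ is centered and $2^s$-dependent. Its entries have $L^4$ norm at most $\theta_{s-1}+\theta_s$. Since $\varepsilon-\varepsilon^{[r]}=\sum_{s>r}\Delta_s$ in $L^4$, Lemma B.1(a) gives
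$$\nu\big((\varepsilon-\varepsilon^{[r]})\circ W\big)\le C\sqrt N\sum_{s>r}2^{s/2}(\theta_{s-1}+\theta_s)\le C\Theta_r\sqrt N.\qquad∎$$

**Proof of Theorem 2.** We prove both parts together, taking $W\equiv1$ for (a). Fix an integer $r\ge1$, a level $T>0$ and an integer $\kappa\ge3$, and put $\ell=2^r$. Constants in $O(\cdot)$ and $o(\cdot)$ may depend on these parameters.

*Step 1: reduction to a bounded field of finite range.* Let $\xi_a$ be the variable $\varepsilon_a^{[r]}\mathbf 1\{|\varepsilon_a^{[r]}|\le T\}$ minus its mean. Then $\xi$ is $\ell$-dependent, $|\xi_a|\le2T$ and $\mathbf E\xi_a^2\le T^2$.

The elementary inequality
$$|x+y|\mathbf 1\{|x+y|>T\}\le2|x|\mathbf 1\{|x|>T/2\}+2|y|$$
gives $\|\varepsilon_a^{[r]}-\xi_a\|_4\le4\tau(T/2)+4\theta_r$. The field $\varepsilon^{[r]}-\xi$ is centered and $\ell$-dependent. Theorem 1 and Lemma B.1(a) now yield
$$\nu((\varepsilon-\xi)\circ W)+\nu(\varepsilon-\xi)\le C\omega\sqrt N,\qquad\omega:=\Theta_r+2^{r/2}\tau(T/2).\tag{5}$$

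*Step 2: diagonal cells.* Put $b=\ell+B$ and $p=2\kappa b$. Let $D$ consist of the sites $(i,j)$ at which $i+j$ or $i-j$ has residue in $\{0,\dots,2b-1\}$ modulo $p$.

Each row and each column contains at most $4b(N/p+1)$ sites of $D$. For large $N$ this is at most $3N/\kappa$. Hence Lemma B.1(b) gives
$$\nu((\xi\circ W)_D)+\nu(\xi_D)\le C\ell T\kappa^{-1/4}\sqrt N+o(\sqrt N).\tag{6}$$

Divide the remaining sites into cells according to the value of
$$\big(\lfloor(i+j)/p\rfloor,\ \lfloor(i-j)/p\rfloor\big).$$
A cell has at most $p^2$ sites. For two sites in different cells, either the values of $i+j$ or the values of $i-j$ differ by more than $2b$. The sites are therefore at distance greater than $b$. Since $(\xi,W)$ is $b$-dependent, its restrictions to the cells are mutually independent.

*Step 3: the sum over the cells.* Let $\widetilde W_a=W_a\mathbf 1\{|W_a|\le3\sqrt{\log N}\}$. A union bound shows that $P(\widetilde W=W)\to1$. Put $X=(\xi\circ\widetilde W)_{D^c}$.

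This matrix is a sum of independent centered matrices, one for each cell. Bounding each by its Frobenius norm, we may take
$$R=12pT\sqrt{\log N}=O\big(\sqrt N(\log N)^{-5/2}\big)$$
in (P4). The covariances of $X$ are
$$\mathbf EX_aX_{a'}=\mathbf E(\xi_a\xi_{a'})\,\mathbf E(\widetilde W_a\widetilde W_{a'})\,\mathbf 1\{a,a'\notin D\}.\tag{7}$$
They are bounded by $T^2$ and vanish when $|a-a'|\ge\ell$. Thus $\|\operatorname{Cov}X\|\le4\ell^2T^2$, so that $v=O(1)$ and $\sigma=O(\sqrt N)$.

Apply (P4) with $x=4\log N$. With probability at least $1-3N^{-3}$,
$$d_H\big(\operatorname{sp}(A+\Phi(X)),\mathcal S(X)\big)=O\big(\sqrt N(\log N)^{-1/6}\big).\tag{8}$$

*Step 4: comparison of the deterministic sets.* In case (b), for $|a-a'|<\ell$,
$$|1-\mathbf E\widetilde W_a\widetilde W_{a'}|\le2\ell/B+2\|W_a-\widetilde W_a\|_2\to0,$$
uniformly in $a,a'$. In case (a) the left side is zero for large $N$. By (7), it follows that $\|\operatorname{Cov}X-\operatorname{Cov}\xi_{D^c}\|\to0$.

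Use the second bound in Lemma A.1 to compare $X$ with $\xi_{D^c}$. Use the first, together with (5) and (6), to compare $\xi_{D^c}$ with $\varepsilon$. This gives
$$d_H(\mathcal S(X),\mathcal S(\varepsilon))\le C(\omega+\ell T\kappa^{-1/4})\sqrt N+o(\sqrt N).\tag{9}$$

*Step 5: conclusion.* On the event $\widetilde W=W$,
$$\|\varepsilon\circ W-X\|\le\|(\varepsilon-\xi)\circ W\|+\|(\xi\circ W)_D\|.$$
Combine this with (5), (6), (8), (9) and Markov's inequality. For each $\zeta>0$,
$$\limsup_NP\Big(d_H\big(\operatorname{sp}(A+\Phi(\varepsilon\circ W)),\mathcal S(\varepsilon)\big)>\zeta\sqrt N\Big)\le\frac C\zeta\,(\omega+\ell T\kappa^{-1/4}).$$
Let $\kappa\to\infty$, then $T\to\infty$, and then $r\to\infty$. ∎

The almost sure statement needs a maximal form of Lemma B.1(a). For a field on the positive quadrant, let $\xi_{(k)}$ be its $k\times k$ corner, and put
$$\mathcal M(\xi)=\sup_kk^{-1/2}\|\xi_{(k)}\|.$$

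**Lemma B.2.** *If $\xi$ is stationary, centered and $\ell$-dependent, then $\|\mathcal M(\xi)\|_2\le C\sqrt\ell\,\|\xi_0\|_4$.*

*Proof.* First let the entries be i.i.d. with finite fourth moment. Then $\mathcal M(\xi)<\infty$ almost surely, by Yin, Bai and Krishnaiah (1988).

Regard the single entries as independent summands in the completion of the finitely supported arrays under the norm $\mathcal M$. Pass from each corner to the next by adding the new row and then the new column, one entry at a time. Every partial sum is a sum of at most three submatrices of a corner, and its norm is at most $3\mathcal M(\xi)$. The summand at $a$ has norm $|\xi_a|/\sqrt{|a|}$, and
$$P\Big(\sup_a|\xi_a|/\sqrt{|a|}>x\Big)\le\sum_k2k\,P(|\xi_0|>x\sqrt k)\le2x^{-4}\,\mathbf E\xi_0^4 .$$
Hence $\|\mathcal M(\xi)\|_2<\infty$ by (P5).

To make the bound uniform, write $\xi_a=h(U_a)$ with i.i.d. uniform variables $U_a$. The maps
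$$h\mapsto\Big\|\max_{k\le K}k^{-1/2}\|\xi_{(k)}\|\Big\|_2,\qquad K\ge1,$$
are continuous seminorms on the Banach space of centered functions in $L^4(0,1)$. We have shown that they are pointwise bounded. The uniform boundedness principle proves the lemma for $\ell=1$.

For general $\ell$, each residue class $\xi^{pq}$ is an i.i.d. array. If $k\ge\ell$, then $\lceil k/\ell\rceil\le2k/\ell$, and (3) gives
$$k^{-1}\|\xi_{(k)}\|^2\le\frac2\ell\sum_{p,q}\mathcal M(\xi^{pq})^2 .$$
If $k<\ell$, then $k^{-1}\|\xi_{(k)}\|^2\le\sum_{|a|\le\ell}\xi_a^2/|a|$, where the sum is over the positive quadrant. Both right sides are free of $k$ and have expectation at most $C\ell\|\xi_0\|_4^2$. ∎

**Proof of Theorem 3.** The field is admissible, with $\theta_r=\|\varepsilon_0-\varepsilon_0^{[r]}\|_4$.

*Step 1: almost sure convergence.* Follow the proof of Theorem 2 with $W\equiv1$. The fields $\Delta_s$ and $\varepsilon^{[r]}-\xi$ are now stationary and do not depend on $N$. Lemma B.2 therefore gives $\|\mathcal M(\varepsilon-\xi)\|_2\le C\omega$.

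Each residue class of $\xi_D$ has independent bounded entries, and its expected norm is at most $\nu(\xi_D)$. By Talagrand's inequality, the Borel–Cantelli lemma, (3) and (6),
$$\limsup N^{-1/2}\|\xi_D\|\le C\ell^2T\kappa^{-1/4}\quad\text{almost surely}.$$
The exceptional probabilities in (8) are summable. Using (9) and letting $\kappa\to\infty$, we obtain
$$\limsup N^{-1/2}d_H\big(\operatorname{sp}(A+\Phi(\varepsilon)),\mathcal S(\varepsilon)\big)\le2\mathcal M(\varepsilon-\xi)+C\omega\quad\text{almost surely}.$$
The right side has expectation at most $C\omega$, which can be made arbitrarily small. So the left side vanishes almost surely.

*Step 2: regularity of $f$.* The cross-spectral density $f_{rs}$ of $\Delta_r$ and $\Delta_s$ is a trigonometric polynomial, and $|f_{rs}|^2\le f_{rr}f_{ss}$. The function $x\mapsto\int f_{rr}(x,y)\,dy$ is the spectral density of one column of $\Delta_r$. It is therefore at most $2^{r+1}(\theta_{r-1}+\theta_r)^2$.

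By the Cauchy–Schwarz inequality and (iii), the series $f=\sum_{r,s}f_{rs}$ converges in $C(\mathbf T;L^1(\mathbf T))$. The same holds with the two variables exchanged. The sum $f$ is the spectral density of $\varepsilon$. Define
$$\mathcal Kv(x)=\int f(x,y)v(y)\,dy,\qquad\mathcal K'u(y)=\int f(x,y)u(x)\,dx .$$
These positive operators map uniformly bounded sets of functions to uniformly bounded, equicontinuous sets.

*Step 3: Toeplitz identities.* Take $A=0$, let $\Phi$ be the dilation, and put $\lambda_m=m^{-1/2}\max\mathcal S(\varepsilon)$. By Step 1, it remains to show that $\lambda_m\to\lambda(f,c)$.

Let $\mathsf T_n(w)$ be the $n\times n$ matrix with entries $\int\mathrm e((i-i')x)w(x)\,dx$. For an $n\times n$ matrix $S$, put
$$S^\sharp(x)=\varphi_x^*S\varphi_x,\qquad\varphi_x=n^{-1/2}(\mathrm e(ix))_{i\le n},$$
and use the same notation in dimension $m$. Then $\mathsf T_n(w)^\sharp=F_n*w$, where $F_n$ is the Fejér kernel.

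Let $Z\succ0$ have diagonal blocks $Z_1,Z_2$ of sizes $n,m$. Inserting the spectral representation of the covariances shows that the diagonal blocks of $m^{-1}\mathbf E\,\Phi(\varepsilon)Z\Phi(\varepsilon)$ are
$$m^{-1}\mathbf E\,\varepsilon Z_2\varepsilon^\top=\mathsf T_n(\mathcal KZ_2^\sharp),\qquad m^{-1}\mathbf E\,\varepsilon^\top Z_1\varepsilon=\frac nm\,\mathsf T_m(\mathcal K'Z_1^\sharp).\tag{10}$$
The off-diagonal blocks vanish if $Z$ is block diagonal.

*Step 4: upper bound.* Given positive continuous $u,v$, use $Z=\operatorname{diag}(\mathsf T_n(u),\mathsf T_m(v))$ in (P3). The map $\mathsf T_n$ is positive and unital, so the operator Jensen inequality gives $\mathsf T_n(u)^{-1}\preceq\mathsf T_n(1/u)$. By (10),
$$\lambda_m\le\max\Big\{\big\|1/u+\mathcal K(F_m*v)\big\|_\infty,\ \big\|1/v+\tfrac nm\mathcal K'(F_n*u)\big\|_\infty\Big\}.$$
Fejér means of a continuous function converge uniformly. Hence $\limsup\lambda_m\le\lambda(f,c)$.

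*Step 5: lower bound.* Suppose that $Z\succ0$ and
$$Z^{-1}+m^{-1}\mathbf E\,\Phi(\varepsilon)Z\Phi(\varepsilon)\preceq\lambda I .$$
Test this inequality on the vectors $(\varphi_x,0)$ and $(0,\varphi_y)$. For unit vectors, $\varphi^*Z^{-1}\varphi\ge1/(\varphi^*Z\varphi)$. Together with (10), this gives
$$1/Z_1^\sharp+F_n*\mathcal KZ_2^\sharp\le\lambda,\qquad1/Z_2^\sharp+\tfrac nmF_m*\mathcal K'Z_1^\sharp\le\lambda .$$
Fix $\zeta>0$, and set $u=\min(Z_1^\sharp,1/\zeta)$ and $v=\min(Z_2^\sharp,1/\zeta)$. Both inequalities remain true for $u,v$ if $\lambda$ is replaced by $\lambda+\zeta$.

By the equicontinuity in Step 2, removing the Fejér kernels and replacing $n/m$ by $c$ costs $o(1)$, uniformly in $Z$. Thus $\lambda(f,c)\le\lambda_m+\zeta+o(1)$. Since $\zeta$ is arbitrary, the proof is complete. ∎

## Appendix C. Proof of the theorem in Section 4

For a matrix $R$, let $\|R\|_{\mathrm{rc}}$ be the largest Euclidean norm of a row or a column.

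**Lemma C.1.** *If $R$ is deterministic with rank at most $k$, and $W$ is given by (1), then $\mathbf E\|R\circ W\|\le2k\sqrt B\,\|R\|_{\mathrm{rc}}$.*

*Proof.* Let $suv^\top$ be one term of the singular value decomposition of $R$. Since $su=Rv$ and $sv=R^\top u$, every coordinate of $su$ and of $sv$ is at most $\|R\|_{\mathrm{rc}}$ in absolute value. Moreover,
$$(uv^\top)\circ W=\operatorname{diag}(u)\,Q_nZ^*Q_m^\top\operatorname{diag}(v).$$
The rows of $Q_n$ are unit vectors, and $\|Q_n\|\le\sqrt B$. So $\operatorname{diag}(u)Q_n$ has Frobenius norm $1$ and operator norm at most $\sqrt B\max_i|u_i|$. The same holds for $v$. Apply Chevet's inequality from (P2) and sum over the terms. ∎

**Lemma C.2.** *If $\varepsilon$ is admissible and $w$ is a deterministic unit vector, then $\|\sum_jw_j\varepsilon_{ij}\|_4\le C\Theta_0$ for every $i$. The same bound holds for columns.*

*Proof.* Split the sum $\sum_jw_j(\Delta_s)_{ij}$ according to the residue of $j$ modulo $2^s$. Each part has independent centered terms. Its $L^4$ norm is at most $C(\theta_{s-1}+\theta_s)$ times the Euclidean norm of the corresponding part of $w$. These Euclidean norms add up to at most $2^{s/2}$. Now sum over $s$. ∎

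**Proof of Theorem 4.** By Theorem 1 and Assumption 4, the event $\|\varepsilon\|<t$ has probability tending to one. We work on this event. Since $s_{k_0+1}(Y)\le\|\varepsilon\|$, at most $k_0$ singular values of $Y$ exceed $t$.

Let $\widehat U\widehat\Sigma\widehat V^\top$ be the deleted part of $Y$, and put $\Pi=\widehat V\widehat V^\top$. Then $\widehat\varepsilon=Y(I-\Pi)$, and
$$R:=\widehat\varepsilon-\varepsilon=L-Y\Pi=L(I-\Pi)-\varepsilon\Pi .$$
This matrix has rank at most $2k_0$. We bound the rows of the last two terms.

First, $\|L(I-\Pi)\|\le\|\widehat\varepsilon\|+\|\varepsilon\|\le2t$. Because $L=UU^\top L$, every row of $L(I-\Pi)$ has norm at most $2\mu t$.

Second, $\widehat V=Y^\top\widehat U\widehat\Sigma^{-1}$ and $(I-VV^\top)L^\top=0$. It follows that
$$\|(I-VV^\top)\widehat V\|\le\|\varepsilon\|/t .$$
Writing $\varepsilon_{i\cdot}$ for row $i$ of $\varepsilon$, we get $|\varepsilon_{i\cdot}\Pi|_2\le|\varepsilon_{i\cdot}V|_2+\|\varepsilon\|^2/t$. Lemma C.2 and a union bound give $\max_i|\varepsilon_{i\cdot}V|_2=O_P(N^{1/4})$.

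The same argument applies to the columns, since $\widehat\varepsilon=(I-\widehat U\widehat U^\top)Y$. By Assumptions 3 and 4,
$$\sqrt B\,\|R\|_{\mathrm{rc}}=O_P\Big(\sqrt B\,\big(\mu t+N^{1/4}+N/t\big)\Big)=o_P(\sqrt N).$$
The multipliers are independent of $R$. Lemma C.1, applied conditionally on $R$, gives $\|R\circ W\|=o_P(\sqrt N)$. Hence
$$\widehat\lambda=\|\varepsilon\circ W\|+o_P(\sqrt N).$$

Apply both parts of Theorem 2 with $A=0$ and the dilation. They show that $\|\varepsilon\|$ and $\|\varepsilon\circ W\|$ both equal $\max\mathcal S(\varepsilon)+o_P(\sqrt N)$. This proves the first assertion.

Consequently, with probability tending to one,
$$s_{k_0+1}(Y)\le\|\varepsilon\|<\widehat\lambda+\eta\sqrt N<\|\varepsilon\|+2\eta\sqrt N .$$
The bounds on $\widehat k$ follow. ∎

## Appendix D. Proof of the theorem in Section 5

Let $z=(z_a)$ have i.i.d. standard normal entries, so that $\|z\|/\sqrt N\to2$. In the model $Y=L+z$, a factor with singular value $10\sqrt N$ is perceptible with margin $1$.

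**(a)** Put $c_h=3^{-1/4}2^{-s/2}(\theta_s-\theta_{s+1})$ for $2^s\le h<2^{s+1}$ and $s\ge0$. Define
$$\varepsilon_{ij}=\sum_{h\ge1}c_hz_{i+h,j},$$
and let $\varepsilon^{[r]}$ keep the terms with $h<2^r$. Then (i) holds. So does (ii), because
$$\|\varepsilon_a-\varepsilon_a^{[r]}\|_4=\Big(\sum_{s\ge r}(\theta_s-\theta_{s+1})^2\Big)^{1/2}\le\theta_r .$$
Exchanging the order of summation gives $\sum_r2^{r/2}\theta_r\le4\sum_s2^{s/2}(\theta_s-\theta_{s+1})$. Thus $\sum_hc_h=\infty$.

The covariances within a column are nonnegative and sum to $(\sum_hc_h)^2$. Therefore $v_N=\operatorname{Var}(N^{-1/2}\sum_i\varepsilon_{i1})\to\infty$. The columns are independent, so
$$\|\varepsilon\|^2\ge\sum_j\Big(N^{-1/2}\sum_i\varepsilon_{ij}\Big)^2,$$
and the right side is $v_N$ times a $\chi^2_N$ variable.

**(b)** Let $z'$ be an independent copy of $z$, and put $G=N^{-1}\sum_az'_a$, where the sum is over the $N^2$ sites. With $h(x)=\max(-1,\min(x,1))$, define
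$$\varepsilon_a=z_a+10N^{-1/2}h(G).$$
Take $e_u=(z_u,z_u')$ as innovations. For $u\ne0$, resampling $e_{a+u}$ changes $\varepsilon_a$ by at most $CN^{-3/2}\mathbf 1\{|u|<N\}$ in $L^4$. Hence $\delta(u)\le C(1+|u|)^{-3/2}$.

The ratio $\|\varepsilon\|/\sqrt N$ is at least $8-o_P(1)$ when $G\ge1$, and at most $3+o_P(1)$ when $|G|\le1/10$. Since $G$ is standard normal, the norm has no deterministic approximation, and Theorem 2(a) fails.

Let $P_0$ be the law of $Y=\varepsilon$. Let $P_1$ be the law of $Y=10N^{-1/2}\mathbf 1\mathbf 1^\top+z$, which has one perceptible factor and $\mu=N^{-1/2}$. Conditionally on $G\ge1$, the first model coincides with the second. Every rule therefore satisfies
$$P_0(\widehat k=1)\ge P(G\ge1)\,P_1(\widehat k=1),$$
and it cannot be consistent for both models.

**(c)** Fix an integer $\ell\ge\mu_0^{-2}$. Let $\sigma_1,\dots,\sigma_N$ be independent random signs, independent of $z$. Define
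$$\varepsilon_{ij}=z_{ij}+10\,\ell^{-1/2}\sigma_j\mathbf 1\{i\le\ell\}.$$
This field is $\ell$-dependent with bounded moments, so it is admissible.

Conditionally on $\sigma$, it is $z$ plus a rank-one signal with singular value $10\sqrt N$ and, for $N\ge\ell$, with $\mu=\ell^{-1/2}$. Denote these conditional laws by $P_\sigma$, and the law of $Y=\varepsilon$ by $P_0$. Then
$$P_0(\widehat k=1)\ge\min_\sigma P_\sigma(\widehat k=1).$$
A rule that is consistent along a minimizing sequence of $\sigma$ thus fails under $P_0$.

**(d)** Take $\ell=1$ in the construction for (c). Multiply $Y$ on the left by an orthogonal matrix that sends the first basis vector to $N^{-1/2}\mathbf 1$. This preserves the singular values of $Y$ and the law of $z$. The conditional signals become $10N^{-1/2}\mathbf 1\sigma^\top$, for which $\mu=N^{-1/2}$. The argument in (c) now applies to any rule based on the singular values.

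**(e)** Put $\varepsilon_a=z_a+10\sqrt N\,b_a$. Here the $b_a$ are i.i.d. and independent of $z$, equal $\pm1$ with probability $N^{-2}/2$ each, and vanish otherwise. The fourth moments are bounded.

With probability tending to $e^{-1}$, all the $b_a$ vanish and $\|\varepsilon\|=(2+o_P(1))\sqrt N$. Otherwise $\|\varepsilon\|\ge(8-o_P(1))\sqrt N$. Again the norm has no deterministic approximation. ∎
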